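\documentclass{article}

\title{Zagier's conjecture on Ap\'ery-like sequences for odd parameters, with an application to the uniqueness of Ap\'ery's recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conj*}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}

\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Zagier conjectured that his computer search found all non-degenerate integer solutions of the recurrence $(n+1)^2u_{n+1}=(An^2+An+\lambda)u_n-Bn^2u_{n-1}$. We prove this whenever $A$ and $B$ are odd, and whenever $B$ is not a square modulo $8$. Up to scaling, the only solutions in this range are Sequence $\mathbf{B}$ and Ap\'ery's sequence $\mathbf{D}$. Integrality is the only assumption.

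It follows that $\pm(11n^2+11n+3)$ are the only quadratic polynomials $Q\in\ZZ[n]$ for which $(n+1)^2u_{n+1}=Q(n)u_n+n^2u_{n-1}$, $u_0=1$, defines a sequence of integers. We also obtain an analogous classification for the third-order recurrence of Almkvist and Zudilin.

The proofs rest on a rigidity property at the prime $2$: up to scaling, $\mathbf{B}$ and $\mathbf{D}$ are isolated even among the solutions in $2$-adic integers.
\end{abstract}

\section{Introduction}
In proving that $\zeta(2)$ is irrational, Ap\'ery \cite{apery} used the sequence $1,3,19,147,1251,\ldots$ defined by
\begin{equation}\label{eq:apery}
(n+1)^2u_{n+1}=(11n^2+11n+3)u_n+n^2u_{n-1},\qquad (u_{-1}=0,\, u_0=1).
\end{equation}
Each step of \eqref{eq:apery} involves a division by $(n+1)^2$, yet every term is an integer, since $u_n=\sum_k\binom{n}{k}^2\binom{n+k}{k}$. This paper is concerned with how exceptional that is.

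\subsection{Sporadic sequences}
Following a question of Beukers \cite{beukers}, Zagier \cite{zagier2009} considered the family
\begin{equation}\label{eq:zag}
(n+1)^2u_{n+1}=(An^2+An+\lambda)u_n-Bn^2u_{n-1},\qquad (u_{-1}=0,\, u_0=1).
\end{equation}
The series $\sum u_nz^n$ satisfies a second-order differential equation, singular at $0$, at $\infty$ and at the roots of $1-Az+Bz^2$. We call $(A,B,\lambda)$ \emph{non-degenerate} if these are four distinct points, that is, if $B(A^2-4B)\neq0$. Replacing $(A,B,\lambda)$ by the \emph{rescaling} $(\kappa A,\kappa^2B,\kappa\lambda)$ multiplies $u_n$ by $\kappa^n$.

In a large computer search, Zagier found six sporadic triples for which all $u_n$ are integers:
\begin{center}
\begin{tabular}{||c c l||}
\hline
$(A,B,\lambda)$ & Name & First terms\\ [0.5ex]
\hline\hline
$(7,-8,2)$ & $\mathbf{A}$ & $1,2,10,56,346$\\
$(9,27,3)$ & $\mathbf{B}$ & $1,3,9,21,9$\\
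$(10,9,3)$ & $\mathbf{C}$ & $1,3,15,93,639$\\
$(11,-1,3)$ & $\mathbf{D}$ & $1,3,19,147,1251$\\
$(12,32,4)$ & $\mathbf{E}$ & $1,4,20,112,676$\\
$(17,72,6)$ & $\mathbf{F}$ & $1,6,42,312,2394$\\ [1ex]
\hline
\end{tabular}
\end{center}
There is also the triple $(0,-16,0)$, which gives the numbers $\binom{2m}{m}^2$ interlaced with zeros.

\begin{conj*}[Zagier \cite{zagier2009,zagier2018}]
Every non-degenerate triple for which all $u_n$ are integers is a rescaling of one of these seven.
\end{conj*}

Almkvist and Zudilin \cite{az} studied the analogous family attached to Ap\'ery's proof for $\zeta(3)$,
\begin{equation}\label{eq:az}
(n+1)^3w_{n+1}=(2n+1)(an^2+an+b)w_n-cn^3w_{n-1},\qquad (w_{-1}=0,\, w_0=1).
\end{equation}
Here too six sporadic solutions are known. Among them are $(\zeta)$, with $(a,b,c)=(9,3,-27)$, and $(\eta)$, with $(a,b,c)=(11,5,125)$. Cooper \cite{cooper} found three more in a larger family.

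The known sequences are by now well understood. They have modular parametrizations and satisfy the Lucas congruences \cite{malik}. They are constant terms of powers of Laurent polynomials \cite{gorodetsky}, and they satisfy supercongruences \cite{gorodetsky,straub}. Much less is known about the completeness of the lists. Zagier's conjecture is supported by his search, and by the fact that his equations come from Beauville's six families of elliptic curves \cite{beauville}. To make a proof out of the latter, one would need to know that integrality forces a geometric origin, which is an instance of the Bombieri--Dwork conjecture. As a step in this direction, Gorodetsky \cite{gorodetsky} asked for a classification of the solutions that are constant term sequences.

\subsection{Main results}
Our main result proves Zagier's conjecture for five of the eight residue classes of $B$ modulo $8$, with no restriction on $A$ and $\lambda$.

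\begin{thm}\label{thm:main}
Let $(A,B,\lambda)\in\ZZ^3$, and suppose that $AB$ is odd or that $B$ is not a square modulo $8$. Set $H=\max\{|A|,|B|^{1/2},|\lambda|\}$. The following are equivalent.
\begin{enumerate}
\item $u_n\in\ZZ$ for all $n$.
\item $u_n\in\ZZ$ for all $n\le196H^4$.
\item $(A,B,\lambda)=(9\kappa,27\kappa^2,3\kappa)$ or $(A,B,\lambda)=(11\kappa,-\kappa^2,3\kappa)$ for an odd integer $\kappa$.
\end{enumerate}
\end{thm}

The heart of the theorem is the case where $AB$ is odd, which means that the four singular points remain distinct modulo $2$. This case cannot be settled by examining a bounded number of terms. Indeed, $n!^2u_n$ is an integer polynomial in $A$, $B$ and $\lambda$, so $u_1,\ldots,u_N$ are integers for every triple congruent to $(11,-1,3)$ modulo $N!^2$. As far as we know, the conjecture was not previously established on any congruence class containing a sporadic triple.

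The case $B=-1$ leads to a characterization of \eqref{eq:apery}.

\begin{thm}\label{thm:apery}
Let $Q\in\ZZ[x]$ have degree $2$. The solution of
\begin{equation*}
(n+1)^2u_{n+1}=Q(n)u_n+n^2u_{n-1},\qquad (u_{-1}=0,\, u_0=1)
\end{equation*}
consists of integers if and only if $Q(x)=\pm(11x^2+11x+3)$.
\end{thm}

For the third-order family we prove the following.

\begin{thm}\label{thm:third}
Let $(a,b,c)\in\ZZ^3$, and suppose that $c$ is not a square modulo $8$. The solution of \eqref{eq:az} consists of integers if and only if $(a,b,c)=(9\kappa,3\kappa,-27\kappa^2)$ or $(a,b,c)=(11\kappa,5\kappa,125\kappa^2)$ for an odd integer $\kappa$.
\end{thm}

\begin{remark}
Within their ranges, Theorems~\ref{thm:main} and \ref{thm:third} answer Gorodetsky's question without using the constant term hypothesis. We do not prove Zagier's conjecture in full. The classes of $\mathbf{A}$, $\mathbf{C}$, $\mathbf{E}$, $\mathbf{F}$ and of Ap\'ery's sequence for $\zeta(3)$ are not covered.
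\end{remark}

\section{Further results}
\subsection{Dwork's accessory parameter problem}
The $p$-adic study of Ap\'ery's equation goes back to Dwork \cite{dwork}. The problem of determining the parameters for which $\sum u_nz^n$ converges on the open $p$-adic unit disc carries his name. It was studied for \eqref{eq:zag} by Beukers \cite{beukers}, whose paper is the closest to ours; see Bouw \cite{bouw} for the problem in characteristic $p$. We solve it completely over $\QQ_2$ when $A$ is integral and $B$ is a unit.

Throughout, $v$ is the $2$-adic valuation. An element of $\QQ_2$ is called \emph{odd} if it lies in $\ZZ_2^\times$, and \emph{even} if it lies in $2\ZZ_2$.

\begin{thm}\label{thm:2adic}
Let $A\in\ZZ_2$, $B\in\ZZ_2^\times$ and $\lambda\in\QQ_2$. We have $u_n\in\ZZ_2$ for all $n$ in each of the following cases.
\begin{enumerate}
\item $(A,B,\lambda)=(9\kappa,27\kappa^2,3\kappa)$ with $\kappa\in\ZZ_2^\times$.
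\item $(A,B,\lambda)=(11\kappa,-\kappa^2,3\kappa)$ with $\kappa\in\ZZ_2^\times$.
\item $A\equiv2\bmod4$, $B\equiv1\bmod8$ and $\lambda$ is odd.
\end{enumerate}
In every other case, the $2$-adic radius of convergence of $\sum u_nz^n$ is less than $1$.
\end{thm}

Up to rescaling, each of the first two cases is a single point, and this is what allows a single prime to decide a global question. The third case is an open set containing $\mathbf{C}$. So no argument confined to the prime $2$ can prove Zagier's conjecture for $B\equiv1\bmod8$.

\subsection{Solutions with small denominators}
Irrationality proofs can tolerate denominators such as $\mathrm{lcm}(1,\ldots,n)^r$. These do not affect the $2$-adic radius of convergence, so Theorem~\ref{thm:2adic} at once gives

\begin{cor}
Let $A,B$ be odd integers and let $\lambda\in\QQ$. Suppose that $d_nu_n\in\ZZ$ for all $n$, where the $d_n$ are non-zero integers with $v(d_n)=o(n)$. Then $(A,B,\lambda)$ is a rational rescaling of $(9,27,3)$ or of $(11,-1,3)$.
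\end{cor}

For example, one may take $d_n=C^n\,\mathrm{lcm}(1,\ldots,n)^r\binom{2n}{n}^t$ with $C$ odd.

\section{Doubling the recurrence}\label{sec:doubling}
\subsection{The doubling map}
We merge the steps of \eqref{eq:zag} in pairs and iterate. Such a merging is classical: it is the even contraction of a continued fraction. For us it serves as an explicit substitute for the Frobenius antecedents of Dwork and Christol (see \cite[Ch.~10]{kedlaya}). We arrange it so as to preserve the symmetry $n\mapsto-1-n$ of $An^2+An+\lambda$.

Fix $A\in\ZZ_2$, $B\in\ZZ_2^\times$ and $\lambda\in\QQ_2$. Put
\begin{equation*}
R=\ZZ_2[x],\qquad y=x(x+1),\qquad s=2x+1,
\end{equation*}
so that $\ZZ_2[s]=\ZZ_2[2x]$ and $\ZZ_2[s^2]=\ZZ_2[4y]$. All polynomials are viewed as functions of $x$, and congruences between them are coefficientwise. Since $y$ is monic, $\QQ_2[y]\cap R=\ZZ_2[y]$. For $\phi\in\QQ_2[x]$ we write
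\begin{equation*}
\bar\phi(x)=\phi(-1-x),\qquad N(\phi)=\phi(s)\phi(-s).
\end{equation*}
We have $\bar\phi=\phi$ exactly when $\phi\in\QQ_2[y]$. If $\phi\in R$ then $N(\phi)\in\ZZ_2[4y]$.

A \emph{state} is a triple $T=(f,g,h)$ with $f,h\in\QQ_2[y]$ and $g\in\QQ_2[x]$. To it we attach the matrix
\begin{equation*}
M_T(x)=\begin{pmatrix} f(x) & -Bx^4\bar g(x)\\ g(x) & -Bx^4h(x)\end{pmatrix}
\end{equation*}
and a new state $T^*=(f^*,g^*,h^*)$, defined by
\begin{equation}\label{eq:star}
\begin{split}
4f^*&=N(f)-Bs^4N(\bar g),\\
g^*&=g(s)f(-s)-Bs^4h(s)\bar g(-s),\\
h^*&=4\big(N(g)-Bs^4N(h)\big).
\end{split}
\end{equation}
At $x=0$, the first two formulas read
\begin{equation}\label{eq:const}
4f^*(0)=f(0)f(1)-Bg(0)g(-2),\qquad g^*(0)=f(0)g(1)-Bg(0)h(1).
\end{equation}

\begin{lem}\label{lem:product}
With $D=\mathrm{Diag}(4,1)$, we have $M_T(2x+1)M_T(2x)=4DM_{T^*}(x)D^{-1}$.
\end{lem}
\begin{proof}
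Since $\phi(2x)=\bar\phi(-s)$ for every $\phi$, the left-hand side is
\begin{equation*}
\begin{pmatrix} f(s) & -Bs^4\bar g(s)\\ g(s) & -Bs^4h(s)\end{pmatrix}
\begin{pmatrix} f(-s) & -16Bx^4g(-s)\\ \bar g(-s) & -16Bx^4h(-s)\end{pmatrix}
=\begin{pmatrix} 4f^* & -16Bx^4\,\overline{g^*}\\ g^* & -4Bx^4h^*\end{pmatrix}.
\end{equation*}
For the upper right entry we used that $x\mapsto-1-x$ sends $s$ to $-s$.
\end{proof}

Define states $T_k=(f_k,g_k,h_k)$ and numbers $\alpha_k$ by
\begin{equation*}
T_0=(\lambda+Ay,\,1,\,0),\qquad T_{k+1}=T_k^*,\qquad \alpha_k=f_k(0).
\end{equation*}
For instance, Ap\'ery's triple gives $T_1=(19+189y+488y^2,\ 3+22x+44x^2,\ 4)$ and $\alpha_2=9\cdot1251=9u_4$.

\begin{lem}\label{lem:terms}
For every $k\ge0$ we have $v(u_{2^k})=v(\alpha_k)$. If $T_0,\ldots,T_k\in R^3$, then $u_n\in\ZZ_2$ for all $n<2^{k+1}$.
\end{lem}
\begin{proof}
Define
\begin{equation*}
\begin{pmatrix}X_i(n)\\Y_i(n)\end{pmatrix}=M_{T_i}(n-1)\cdots M_{T_i}(0)\begin{pmatrix}1\\0\end{pmatrix},\qquad
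U_i(n)=\frac{X_i(n)}{n!^2},\qquad V_i(n)=\frac{n^2Y_i(n)}{n!^2}.
\end{equation*}
Then $U_i(0)=1$, $V_i(0)=0$ and
\begin{equation}\label{eq:UV}
\begin{split}
(n+1)^2U_i(n+1)&=f_i(n)U_i(n)-Bn^2\bar g_i(n)V_i(n),\\
V_i(n+1)&=g_i(n)U_i(n)-Bn^2h_i(n)V_i(n).
\end{split}
\end{equation}
In particular $U_0(n)=u_n$ and $U_i(1)=\alpha_i$. Lemma~\ref{lem:product} gives $X_i(2n)=4^nX_{i+1}(n)$ and $Y_i(2n)=4^{n-1}Y_{i+1}(n)$. Writing $(2n)!=2^nn!\,o_n$ with $o_n$ odd, we obtain
\begin{equation}\label{eq:UVdouble}
U_i(2n)=o_n^{-2}U_{i+1}(n),\qquad V_i(2n)=o_n^{-2}V_{i+1}(n).
\end{equation}
The first assertion follows by applying \eqref{eq:UVdouble} $k$ times.

For the second, we show by downward induction on $i\le k+1$ that $U_i(n),V_i(n)\in\ZZ_2$ for $n<2^{k+1-i}$. This is clear for $i=k+1$. In the inductive step, even indices are handled by \eqref{eq:UVdouble}. Odd indices are then handled by \eqref{eq:UV} with $n$ even, since $(n+1)^2$ is a unit.
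\end{proof}

\subsection{Regular states}
\begin{definition}
A state $(f,g,h)$ is \emph{regular} if
\begin{equation*}
f\in\alpha+\beta y+4y^2\ZZ_2[y],\qquad g\in\gamma+2\delta x+4x^2R,\qquad h\in4R
\end{equation*}
for some $\alpha\in\QQ_2$, $\beta,\delta\in\ZZ_2$ and $\gamma\in\ZZ_2^\times$.
\end{definition}

We attach stars or subscripts to $\alpha,\beta,\gamma,\delta$ when they refer to $T^*$ or $T_k$. The state $T_0$ is regular, with $(\alpha_0,\beta_0,\gamma_0,\delta_0)=(\lambda,A,1,0)$.

\begin{lem}\label{lem:regular}
Let $T$ be regular with $\alpha\in\ZZ_2$, and put $\alpha^*=f^*(0)$. Then $f^*-\alpha^*$, $g^*$ and $h^*$ lie in $R$, and
\begin{equation}\label{eq:alpha}
4\alpha^*\equiv\alpha^2+2\alpha\beta-B+4\delta\bmod8.
\end{equation}
If $\alpha$ is odd, then $T^*$ is regular and
\begin{equation}\label{eq:rest}
\beta^*\equiv\begin{cases}1\bmod4&\text{if $\beta$ is odd,}\\2\bmod4&\text{if $\beta$ is even,}\end{cases}
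\qquad\gamma^*\equiv\alpha(\gamma+2\delta)\bmod4,\qquad\delta^*\equiv\beta\bmod2.
\end{equation}
\end{lem}
\begin{proof}
By \eqref{eq:star} we have $4f^*\in\ZZ_2[4y]$, $g^*\in\ZZ_2[2x]$ and $h^*\in4R$. So $T^*$ has the shape required of a regular state, except that $g^*(0)$ may be even. Modulo $8$,
\begin{equation*}
f(1)\equiv\alpha+2\beta,\quad f'(0)=\beta,\quad f'(1)\equiv3\beta,\quad g(-2)\equiv\gamma-4\delta,\quad g'(-2)\equiv g'(0)=2\delta.
\end{equation*}
Now \eqref{eq:alpha} follows from \eqref{eq:const}, as $B$ and $\gamma$ are odd.

Suppose that $\alpha$ is odd. We have $4f^*=f(2x)f(2x+1)-Bs^4g(2x)g(-2-2x)$. Differentiating at $x=0$ and dividing by $2$ gives
\begin{align*}
2\beta^*&=f'(0)f(1)+f(0)f'(1)-B\big(4g(0)g(-2)+g'(0)g(-2)-g(0)g'(-2)\big)\\
&\equiv4\alpha\beta+2\beta^2-4B\gamma^2\bmod8.
\end{align*}
Hence $\beta^*\equiv\beta^2+2\beta+2\bmod4$, which is the first claim in \eqref{eq:rest}. Finally,
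\begin{equation*}
g^*\equiv g(2x+1)f(2x)\equiv(\gamma+2\delta)(\alpha+2\beta x)\bmod4.
\end{equation*}
This gives the other two claims, and shows that $g^*(0)$ is odd.
\end{proof}

\begin{lem}\label{lem:escape}
Suppose that $v(\alpha_k)=-e<0$ and that $f_k-\alpha_k$, $g_k$, $h_k$ lie in $R$. Then $v(u_{2^{k+i}})=2-2^i(e+2)$ for all $i\ge0$. In particular, the radius of convergence of $\sum u_nz^n$ is less than $1$.
\end{lem}
\begin{proof}
The hypothesis implies $2^eT_k\in(1,0,0)+2R^3$. By \eqref{eq:star}, this property passes from $(T_k,e)$ to $(T_{k+1},2e+2)$. Iterate, and apply Lemma~\ref{lem:terms}.
\end{proof}

\begin{proposition}\label{prop:dichotomy}
If $\alpha_0,\ldots,\alpha_{k-1}$ are odd, then $T_0,\ldots,T_k$ are regular. If every $\alpha_k$ is odd, then every $u_n$ lies in $\ZZ_2$. Otherwise, let $k$ be minimal with $\alpha_k$ not odd. Then the radius of convergence of $\sum u_nz^n$ is less than $1$, and one of the following holds.
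\begin{enumerate}
\item $v(\alpha_k)<0$, and the first term outside $\ZZ_2$ is $u_{2^k}$.
\item $\alpha_k$ is even, and the first term outside $\ZZ_2$ is $u_{2^{k+1}}$, which has valuation $-2$.
\end{enumerate}
\end{proposition}
\begin{proof}
The first two assertions follow from Lemmas~\ref{lem:regular} and \ref{lem:terms}. Let $k$ be minimal with $\alpha_k$ not odd, so that $T_0,\ldots,T_{k-1}\in R^3$ and $T_k$ is regular. If $v(\alpha_k)<0$, apply Lemmas~\ref{lem:terms} and \ref{lem:escape}. If $\alpha_k$ is even, then $T_k\in R^3$ too, and \eqref{eq:alpha} gives $v(\alpha_{k+1})=-2$. By Lemma~\ref{lem:regular}, the same two lemmas now apply with $k+1$ in place of $k$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and \ref{thm:2adic}}
\subsection{Auxiliary results}
The key step is the following rigidity statement.

\begin{proposition}\label{prop:rigid}
Let $j\ge2$. Let $A,\tilde A,B\in\ZZ_2^\times$ with $A\equiv\tilde A\bmod4$, and let $\lambda,\tilde\lambda\in\QQ_2$. Suppose that for both $(A,B,\lambda)$ and $(\tilde A,B,\tilde\lambda)$, the solution of \eqref{eq:zag} lies in $\ZZ_2$ for $n\le4^{j-1}$. Then
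\begin{equation*}
A\equiv\tilde A\bmod2^j,\qquad\lambda\equiv\tilde\lambda\bmod2^j.
\end{equation*}
\end{proposition}

We keep these hypotheses for the next two lemmas. Let $T_k$ and $\tilde T_k$ be the two sequences of states, and set $K=2j-4$. By Proposition~\ref{prop:dichotomy} and \eqref{eq:rest}, for $k\le K+1$ the state $T_k$ is regular with $\alpha_k$ and $\beta_k$ odd. The same holds for $\tilde T_k$.

\begin{lem}\label{lem:mod4}
We have $T_k\equiv\tilde T_k\bmod4$ for $0\le k\le K$.
\end{lem}
\begin{proof}
The class of $T_k$ modulo $4$ is determined by the classes of $\alpha_k,\beta_k,\gamma_k$ and $2\delta_k$. For $k\le K$, both $\alpha_k$ and $\alpha_{k+1}$ are odd, so \eqref{eq:alpha} gives
\begin{equation*}
2\alpha_k\beta_k\equiv B+3-4\delta_k\bmod8.
\end{equation*}
As $\beta_k$ is odd, $\alpha_k\bmod4$ is determined by $B$ and the other three classes. By \eqref{eq:rest}, the four classes in turn determine $\beta_{k+1},\gamma_{k+1}$ and $2\delta_{k+1}$ modulo $4$. Since $(\beta_0,\gamma_0,\delta_0)=(A,1,0)$, the class of $T_k$ depends only on $k$, $B$ and $A\bmod4$.
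\end{proof}

\begin{lem}\label{lem:lift}
Let $i\ge2$ and $2\le L\le K$. If $T_k\equiv\tilde T_k\bmod2^i$ for $0\le k\le L$, then $T_k\equiv\tilde T_k\bmod2^{i+1}$ for $0\le k\le L-2$.
\end{lem}
\begin{proof}
For $k\le L$ write $\tilde T_k=T_k+2^i(\dot f_k,\dot g_k,\dot h_k)$, with $\dot f_k,\dot h_k\in\ZZ_2[y]$ and $\dot g_k\in R$. Note that $\dot g_0=\dot h_0=0$, and that $\dot f_0$ has degree at most $1$ in $y$.

We first deal with the non-constant coefficients. For $\phi,\psi\in R$ we have
\begin{equation*}
N(\phi+2^i\psi)-N(\phi)=2^i\big(\phi(s)\psi(-s)+\phi(-s)\psi(s)\big)+2^{2i}N(\psi)\in2^{i+1}\ZZ_2[s^2],
\end{equation*}
because the expression in large brackets is twice the even part, with respect to $s$, of $\phi(s)\psi(-s)$. Let $1\le k\le L$. Applying \eqref{eq:star} to $T_{k-1}$ and $\tilde T_{k-1}$ and subtracting, we find that $2\dot f_k\in\ZZ_2[4y]$, $\dot g_k\in\ZZ_2[2x]$ and $\dot h_k\in8R$. Hence
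\begin{equation}\label{eq:step1}
\dot f_k\equiv\dot f_k(0),\qquad\dot g_k\equiv\dot g_k(0),\qquad\dot h_k\equiv0\qquad\bmod2\qquad(1\le k\le L).
\end{equation}

Next let $0\le k\le L-1$. We apply the first identity of \eqref{eq:const} to $T_k$ and $\tilde T_k$, subtract, and divide by $2^i$. The left-hand side becomes $4\dot f_{k+1}(0)$, and the quadratic terms are divisible by $2^i$. Since $i\ge2$, this gives
\begin{equation}\label{eq:linear}
f_k(0)\dot f_k(1)+f_k(1)\dot f_k(0)\equiv B\big(g_k(0)\dot g_k(-2)+g_k(-2)\dot g_k(0)\big)\bmod4.
\end{equation}
As $\dot f_k\in\ZZ_2[y]$, we have $\dot f_k(1)\equiv\dot f_k(0)+2\dot f_k'(0)\bmod4$. Also $\dot g_k(-2)\equiv\dot g_k(0)-2\dot g_k'(0)\bmod4$. Moreover,
\begin{equation*}
f_k(0)+f_k(1)\equiv2(\alpha_k+\beta_k)\equiv0\bmod4,\qquad g_k(0)+g_k(-2)\equiv2\gamma_k\equiv2\bmod4.
\end{equation*}
The first of these congruences uses that $\beta_k$ is odd, and it removes $\dot f_k(0)$ from \eqref{eq:linear}. What remains is
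\begin{equation*}
\dot f_k'(0)+\dot g_k(0)+\dot g_k'(0)\equiv0\bmod2.
\end{equation*}
For $k=0$ this says that $\dot f_0$ is constant modulo $2$. For $k\ge1$ the two derivatives are even by \eqref{eq:step1}, so $\dot g_k(0)$ is even. In both cases,
\begin{equation}\label{eq:step2}
\dot f_k\equiv\dot f_k(0),\qquad\dot g_k\equiv\dot h_k\equiv0\qquad\bmod2\qquad(0\le k\le L-1).
\end{equation}

Finally let $0\le k\le L-2$. Treating the second identity of \eqref{eq:const} in the same way, and using \eqref{eq:step2} for $k$, we obtain
\begin{equation*}
\dot g_{k+1}(0)\equiv\dot f_k(0)\,g_k(1)\bmod2.
\end{equation*}
The left-hand side is even by \eqref{eq:step2} for $k+1$, and $g_k(1)$ is odd. So $\dot f_k(0)$ is even, and all of $\dot f_k,\dot g_k,\dot h_k$ vanish modulo $2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
Starting from Lemma~\ref{lem:mod4}, repeated use of Lemma~\ref{lem:lift} shows that $T_k\equiv\tilde T_k\bmod2^i$ whenever $2\le i\le j$ and $k\le2(j-i)$. Take $i=j$ and $k=0$.
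\end{proof}

\subsection{Conclusion of proof}
\begin{proof}[Proof of Theorem~\ref{thm:2adic}]
By Proposition~\ref{prop:dichotomy}, it suffices to determine when all $u_n$ lie in $\ZZ_2$.

Suppose first that $A$ is even. As long as the $\alpha_k$ remain odd, \eqref{eq:rest} shows that $\beta_k$ and $\delta_k$ are even, and that $\beta_k\equiv2\bmod4$ for $k\ge1$. So \eqref{eq:alpha} reads
\begin{equation}\label{eq:even}
4\alpha_1\equiv1+2A-B\bmod8,\qquad4\alpha_{k+1}\equiv5-B\bmod8\quad(k\ge1).
\end{equation}
If $u_n\in\ZZ_2$ for $n\le8$, then $\alpha_0=\lambda$, $\alpha_1$ and $\alpha_2$ are odd. By \eqref{eq:even} this forces $B\equiv1\bmod8$ and $A\equiv2\bmod4$, so we are in the third case of the theorem. Conversely, in that case \eqref{eq:even} shows inductively that every $\alpha_k$ is odd, so every $u_n$ lies in $\ZZ_2$.

Now suppose that $A$ is odd. In the first two cases of the theorem all $u_n$ lie in $\ZZ_2$, since $\mathbf{B}$ and $\mathbf{D}$ are integer sequences \cite{apery,zagier2009}. Conversely, suppose that $u_n\in\ZZ_2$ for $n\le4^{j-1}$, where $j\ge2$. Then $\lambda$ is odd, and
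\begin{equation}\label{eq:u2}
4u_2=\lambda(\lambda+2A)-B
\end{equation}
gives $B\equiv3\bmod4$. Every element of $1+8\ZZ_2$ is a square. So if $B\equiv3\bmod8$ we may write $B=27\kappa^2$ and put $\tilde A=9\kappa$, while if $B\equiv7\bmod8$ we may write $B=-\kappa^2$ and put $\tilde A=11\kappa$. We choose the sign of $\kappa\in\ZZ_2^\times$ so that $\tilde A\equiv A\bmod4$. The triple $(\tilde A,B,3\kappa)$ has a solution in $\ZZ_2$, so Proposition~\ref{prop:rigid} yields
\begin{equation}\label{eq:close}
A\equiv\tilde A\bmod2^j,\qquad\lambda\equiv3\kappa\bmod2^j.
\end{equation}
The number $\kappa$ does not depend on $j$. If all $u_n$ lie in $\ZZ_2$, we let $j\to\infty$ and obtain $(A,\lambda)=(\tilde A,3\kappa)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only the implication from the second statement to the third needs proof. Note that $H\ge1$.

If $B$ is even, then \eqref{eq:u2} shows that $\lambda$ is even and $4\mid B$. If $B$ is odd and $A$ is even, we saw after \eqref{eq:even} that $B\equiv1\bmod8$. Both possibilities contradict the hypothesis, so $AB$ is odd.

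Let $j$ be minimal with $2^j>14H^2$. Then $4^{j-1}\le196H^4$, so \eqref{eq:close} holds. It follows that $2^j$ divides both $A-3\lambda$ and $B-3\lambda^2$, or both $3A-11\lambda$ and $9B+\lambda^2$. These integers have absolute value at most $14H^2$, so the relevant pair vanishes.

In the first case $(A,B,\lambda)=(3\lambda,3\lambda^2,\lambda)$ and $u_3=7\lambda^3/9$, so $3\mid\lambda$. In the second case $3A=11\lambda$ gives $3\mid\lambda$ directly. In both cases $\kappa=\lambda/3$ is the required odd integer.
\end{proof}

\section{Proof of Theorems~\ref{thm:apery} and \ref{thm:third}}
\subsection{Auxiliary results}
The first result we need combines theorems of the Chudnovskys and of Katz; see also \cite{andre}.

\begin{thm}[\cite{chudnovsky,katz}]\label{thm:katz}
Let $F\in\ZZ[[z]]$ be non-zero, with positive complex radius of convergence. If $F$ satisfies a linear differential equation over $\QQ(z)$, then the equation of least order satisfied by $F$ is Fuchsian, with rational exponents at every point.
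\end{thm}

The second is a Clausen-type identity of Almkvist, van Straten and Zudilin, which holds for arbitrary values of the parameters.

\begin{thm}[\cite{asz}]\label{thm:clausen}
Let $u_n$ and $w_n$ solve \eqref{eq:zag} and \eqref{eq:az}, where $(a,b,c)=(A,A-2\lambda,A^2-4B)$. With $P=1-Az+Bz^2$,
\begin{equation*}
\Big(\sum_{n\ge0}u_nz^n\Big)^2=\frac1P\sum_{n\ge0}w_n\Big(\frac{-z}{P}\Big)^n.
\end{equation*}
\end{thm}

In general, taking a square root introduces powers of $2$ in the denominators. For our series this does not happen.

\begin{lem}\label{lem:sqrt}
Let $A,\lambda\in\ZZ_2$, $B\in\ZZ_2^\times$ and $F=\sum u_nz^n$. If $F^2\in\ZZ_2[[z]]$, then $F\in\ZZ_2[[z]]$.
\end{lem}
\begin{proof}
The hypothesis says that for all $n\ge1$,
\begin{equation}\label{eq:square}
2u_n+2\sum_{0<i<n/2}u_iu_{n-i}+u_{n/2}^2\in\ZZ_2,
\end{equation}
where the last term is omitted for odd $n$. Suppose that $u_m$ is the first term outside $\ZZ_2$. From \eqref{eq:square} we get $v(u_m)=-1$, and then, by induction, $v(u_n)\ge-1$ for $n<2m$. Taking $n=2m$ gives $2u_{2m}+u_m^2\in\ZZ_2$, so $v(u_{2m})=-3$.

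On the other hand, since $v(u_m)\neq-2$, we are in the first case of Proposition~\ref{prop:dichotomy}. Thus $m=2^k$ with $T_k$ regular, and Lemma~\ref{lem:escape} with $e=i=1$ gives $v(u_{2m})=-4$. This is a contradiction.
\end{proof}

\subsection{Conclusion of proof}
In both theorems, the listed parameters give integer rescalings of known integer sequences. We prove the converses.

\begin{proof}[Proof of Theorem~\ref{thm:apery}]
Write $Q=Ax^2+A'x+\lambda$ with $A\neq0$, and suppose that $F=\sum u_nz^n\in\ZZ[[z]]$. The recurrence shows that $u_n$ grows at most exponentially, and that $F$ is annihilated by
\begin{equation*}
\mathcal{L}=\theta^2-z(A\theta^2+A'\theta+\lambda)-z^2(\theta+1)^2,\qquad\theta=z\frac{d}{dz}.
\end{equation*}
At a root $z_0$ of $1-Az-z^2$, the exponents of $\mathcal{L}$ are $0$ and
\begin{equation*}
\frac{A-A'}{A+2z_0}=\pm\frac{A-A'}{\sqrt{A^2+4}}.
\end{equation*}
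Suppose that $A'\neq A$. As $A\ne0$, the integer $A^2+4$ is not a square, so this exponent is irrational. By Theorem~\ref{thm:katz}, the minimal equation of $F$ has order $1$, and its exponent at both roots is $0$. Apart from the origin, $\mathcal{L}$ has no other finite singularities, so $F$ is entire. Having integer coefficients, $F$ is a polynomial, say of degree $d$. But the recurrence at $n=d+1$ gives $(d+1)^2u_d=0$, a contradiction.

Hence $A'=A$. Theorem~\ref{thm:main} with $B=-1$ now gives $(A,\lambda)=\pm(11,3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:third}]
Suppose that all $w_n$ are integers. Put $\pi_n=(2n+1)(an^2+an+b)$ and $p_n=n!^3w_n$, so that $p_{n+1}=\pi_np_n-cn^6p_{n-1}$. Then
\begin{equation*}
p_2=3b(2a+b)-c\equiv0\bmod8.
\end{equation*}
If $b$ were even we would have $4\mid c$, which is excluded. So $b$ is odd, and $c\equiv6ab+3\bmod8$ is odd too.

Next, $p_4=p_2q-64c\pi_0\pi_3$, where $q=\pi_2\pi_3-729c$, and
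\begin{equation*}
q-p_2=2520a^2+624ab+32b^2-728c.
\end{equation*}
If $a$ is even, this difference is $8$ modulo $16$. Then $2^7\mid p_2q$ and $v(p_4)=6$, which is impossible since $v(4!^3)=9$. So $a$ is odd. It follows that $c\equiv1\bmod4$, and the hypothesis gives $c\equiv5\bmod8$.

The numbers $A=a$, $B=(a^2-c)/4$ and $\lambda=(a-b)/2$ are therefore integers, and $AB$ is odd. By Theorem~\ref{thm:clausen} and Lemma~\ref{lem:sqrt}, the corresponding $u_n$ lie in $\ZZ_2$. Theorem~\ref{thm:2adic} gives
\begin{equation*}
(a,b,c)=(9\kappa,3\kappa,-27\kappa^2)\qquad\text{or}\qquad(a,b,c)=(11\kappa,5\kappa,125\kappa^2)
\end{equation*}
with $\kappa\in\ZZ_2^\times$. In the second case $\kappa=a-2b\in\ZZ$. In the first case $w_3=309\kappa^3=103b^3/9$, so $3\mid b$ and again $\kappa\in\ZZ$.
\end{proof}

\section{Future directions}
\begin{enumerate}
\item Can one prove Zagier's conjecture when $B$ is a square modulo $8$? For $B=1$, Theorem~\ref{thm:2adic} shows that other primes must be used. The case $c=1$ of \eqref{eq:az} is of particular interest, since it contains Ap\'ery's sequence for $\zeta(3)$.
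\item Sequences $\mathbf{D}$ and $\mathbf{B}$ have levels $5$ and $9$. The newforms of weight $4$ at these levels are $\eta(\tau)^4\eta(5\tau)^4$ and $\eta(3\tau)^8$, whose second Fourier coefficients are $-4$ and $0$. We expect that the divisibility of these coefficients by $4$ is the conceptual reason for Proposition~\ref{prop:rigid}. Is a modular differential equation $p$-adically isolated, up to rescaling, whenever all Frobenius slopes on the corresponding cusp forms of weight $4$ exceed $1$?
\item The doubling map has analogues for Cooper's recurrence \cite{cooper} and for the three-term recurrences attached to Calabi--Yau equations of order $4$. Which of the known integer solutions of these recurrences are $2$-adically isolated?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{asz} G.~Almkvist, D.~van Straten, and W.~Zudilin. Generalizations of Clausen's formula and algebraic transformations of Calabi--Yau differential equations. \emph{Proc. Edinb. Math. Soc.}, 54:273--295, 2011.

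\bibitem{az} G.~Almkvist and W.~Zudilin. Differential equations, mirror maps and zeta values. In \emph{Mirror Symmetry V}, AMS/IP Stud. Adv. Math. 38, pages 481--515, 2006.

\bibitem{andre} Y.~Andr\'e. \emph{$G$-functions and Geometry}. Aspects of Mathematics E13. Vieweg, 1989.

\bibitem{apery} R.~Ap\'ery. Irrationalit\'e de $\zeta(2)$ et $\zeta(3)$. \emph{Ast\'erisque}, 61:11--13, 1979.

\bibitem{beauville} A.~Beauville. Les familles stables de courbes elliptiques sur $\mathbf{P}^1$ admettant quatre fibres singuli\`eres. \emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 294:657--660, 1982.

\bibitem{beukers} F.~Beukers. On Dwork's accessory parameter problem. \emph{Math. Z.}, 241:425--444, 2002.

\bibitem{bouw} I.~I. Bouw. The accessory parameter problem in positive characteristic. arXiv:0705.0458.

\bibitem{chudnovsky} D.~V. Chudnovsky and G.~V. Chudnovsky. Applications of Pad\'e approximations to Diophantine inequalities in values of $G$-functions. In \emph{Number Theory (New York, 1983--84)}, Lecture Notes in Math. 1135, pages 9--51, 1985.

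\bibitem{cooper} S.~Cooper. Sporadic sequences, modular forms and new series for $1/\pi$. \emph{Ramanujan J.}, 29:163--183, 2012.

\bibitem{dwork} B.~Dwork. On Ap\'ery's differential operator. \emph{Groupe de travail d'analyse ultram\'etrique}, 7--8, exp.~25, 1979--1981.

\bibitem{gorodetsky} O.~Gorodetsky. New representations for all sporadic Ap\'ery-like sequences, with applications to congruences. \emph{Exp. Math.}, 32:641--656, 2023.

\bibitem{katz} N.~M. Katz. Nilpotent connections and the monodromy theorem: applications of a result of Turrittin. \emph{Publ. Math. IH\'ES}, 39:175--232, 1970.

\bibitem{kedlaya} K.~S. Kedlaya. \emph{$p$-adic Differential Equations}. Cambridge University Press, 2010.

\bibitem{malik} A.~Malik and A.~Straub. Divisibility properties of sporadic Ap\'ery-like numbers. \emph{Res. Number Theory}, 2:Art.~5, 2016.

\bibitem{straub} A.~Straub. Gessel--Lucas congruences for sporadic sequences. arXiv:2301.12248.

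\bibitem{zagier2009} D.~Zagier. Integral solutions of Ap\'ery-like recurrence equations. In \emph{Groups and Symmetries}, CRM Proc. Lecture Notes 47, pages 349--366, 2009.

\bibitem{zagier2018} D.~Zagier. The arithmetic and topology of differential equations. In \emph{European Congress of Mathematics}, pages 717--776. Eur. Math. Soc., 2018.

\end{thebibliography}

\end{document}
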